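\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\WW}{\mathcal W}
\newcommand{\UU}{\mathcal U}
\newcommand{\AAA}{\mathcal A}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\matrice}[1]{\left[\begin{matrix}#1\end{matrix}\right]}

\title{Edge state scattering at junctions of interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how Dirac edge states can scatter at zero energy when several topological interfaces meet. For an arbitrary mass inside the junction, the transfer matrix is totally positive. Conversely, every totally positive matrix that conserves the current comes from a junction. In the semiclassical regime, we show that edge states of macroscopic length pass through crossings and knots according to a universal law. This law depends only on the crossing angle and favors the sharper turn.
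\end{abstract}

\maketitle

\section{Introduction}

An interface between insulators of different topology carries waves in one direction only. The standard continuum model for this effect is the Dirac operator
\begin{equation}\label{eq:H}
H=\matrice{\kappa(x)&\e D_{x_1}-i\e D_{x_2}\\ \e D_{x_1}+i\e D_{x_2}&-\kappa(x)},
\end{equation}
where $\e>0$ and the mass $\kappa$ is real. Bal, Becker, Drouot, Fermanian Kammerer, Lu and Watson \cite{BB} constructed edge states that follow $\Gamma=\kappa^{-1}(0)$ in the direction $\nabla\kappa^\perp$, under the assumption that $\nabla\kappa\neq0$ on $\Gamma$. They left open the case of interfaces that cross or form knots. There, the bulk-edge correspondence tells which branches are incoming and which are outgoing. It does not tell how a wave divides between them.

This paper answers that question at low energy, in two ways. We describe exactly which scattering matrices are produced by junctions, for all $\e$ and all masses. We then find the dynamics through generic crossings as $\e\to0$.

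\subsection{Main result}
We identify $x\in\R^2$ with $z=x_1+ix_2$. Fix angles $\vp_1<\dots<\vp_{2N}<\vp_1+2\pi$ and define rotated coordinates by $z=e^{i\vp_j}(s_j+iy_j)$. We call $\kappa\in L^\infty(\R^2,\R)$ a \emph{junction with $2N$ ends} if, for some $M>0$ and outside a compact set:
\begin{itemize}
\item $\kappa=k_j(y_j)$ in a cone around the ray of angle $\vp_j$, where $k_j(y)=(-1)^{j-1}M\operatorname{sgn}y$ for $|y|$ large;
\item $\kappa=(-1)^{j-1}M$ in the rest of the sector between the ends $j$ and $j+1$.
\end{itemize}
Nothing is assumed inside the compact set. The zero set may have crossings, corners, closed loops or interior points.

The $j$-th end carries the edge state
\begin{equation}\label{eq:mode}
\Psi_j=\frac{p_j(y_j)}{\sqrt2}\matrice{\zeta_j\\ \overline{\zeta_j}},\qquad
\zeta_j=i^je^{-i\vp_j/2},\qquad
p_j(y)=C_j\exp\Big(\frac{(-1)^j}{\e}\int_0^yk_j\Big),
\end{equation}
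with $C_j>0$ such that $\|p_j\|_{L^2}=1$. For the mass $k_j(y_j)$, each function $f((-1)^js_j-t)\Psi_j$ solves $(\e D_t+H)\psi=0$. Odd ends are therefore incoming, and even ends are outgoing.

We show in \S\ref{sec:2} that a bounded solution of $H\psi=0$ behaves like $a_j\Psi_j$ along the $j$-th end, and that the \emph{amplitudes} $a_j$ determine it. The real amplitude vectors form an $N$-dimensional space $V\subset\R^{2N}$. It is the graph of an orthogonal matrix $S$, which sends odd amplitudes to even ones. This matrix governs the scattering of wavepackets with energy close to $0$.

It is convenient to split the ends in two consecutive groups. Set
\[
b_j=a_j,\qquad c_j=(-1)^{N-j}a_{2N+1-j},\qquad 1\le j\le N.
\]
With these signs, $N$ uncoupled interfaces give $b=c$. A matrix is \emph{totally positive} if all its minors, of all sizes, are positive. With $J=\operatorname{diag}((-1)^j)$, define
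\[
\AAA_N=\big\{A\in\R^{N\times N}:\ A\text{ is totally positive and }A^\top JA=J\big\}.
\]
The last condition is the conservation of current.

\begin{theo}\label{thm:1}
Let $\e>0$ and $N\ge1$.
\begin{enumerate}
\item[(i)] For every junction with $2N$ ends there is a matrix $A\in\AAA_N$, its transfer matrix, such that $V=\{b=Ac\}$.
\item[(ii)] Every $A\in\AAA_N$ is the transfer matrix of a smooth junction.
\end{enumerate}
\end{theo}

The set $\AAA_N$ is an open cell of dimension $N(N-1)/2$. The proof of (ii) shows that any junction, however complicated, has the same $S$ as a network of $N(N-1)/2$ simple crossings. Part (i) implies that no entry of $S$ vanishes, and that the signs of the entries do not depend on $\kappa$. In the presence of symmetry it determines $S$ completely.

\begin{coro}\label{cor:1}
If a junction with $2N$ ends satisfies $\kappa(e^{i\pi/N}z)=-\kappa(z)$, then the probability to go from the incoming end $j$ to the outgoing end $k$ is
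\[
|S_{kj}|^2=\frac{1}{N^2\sin^2\big(\pi(k-j)/(2N)\big)}.
\]
\end{coro}

For six ends, these probabilities are $4/9$, $1/9$, $4/9$, whatever the profile of $\kappa$ and the value of $\e$. For four ends and no symmetry, Theorem \ref{thm:1} says that $V$ is the space $V(\theta)$ given by
\begin{equation}\label{eq:rule}
a_2=a_1\cos\theta+a_3\sin\theta,\qquad a_4=-a_1\sin\theta+a_3\cos\theta,
\end{equation}
for some $\theta=\theta(\kappa)\in(0,\pi/2)$. The wave turns left with probability $\sin^2\theta$.

\begin{theo}\label{thm:2}
Let $\kappa,\kappa'$ be junctions with four ends that agree outside a compact set. If $\kappa'\ge\kappa$ and $\kappa'\ne\kappa$, then $\theta(\kappa')>\theta(\kappa)$. In all cases,
\[
|\theta(\kappa')-\theta(\kappa)|\le\frac1{2\e}\|\kappa'-\kappa\|_{L^2}.
\]
\end{theo}

The constant does not depend on the size of the junction, nor on the size of $\kappa$.

\subsection{Crossings in the semiclassical regime}\label{sec:1.2}
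Assume now that $\kappa\in C_b^\infty(\R^2)$ and that $|\nabla\kappa|$ is bounded below on $\Gamma$ outside a compact set. Assume also that the critical points of $\kappa$ on $\Gamma$ are nondegenerate saddles. We call them \emph{crossings}; they make $\Gamma$ a graph.

We parametrize each edge by arclength $s$ in the direction $\nabla\kappa^\perp$, and let $\vartheta(s)$ be a continuous angle for this direction. Let $L^2(\Gamma)$ be the space of square integrable functions of the form
\[
F(s)=\frac{f(s)}{\sqrt2}\matrice{e^{-i\vartheta(s)/2}\\ e^{i\vartheta(s)/2}},\qquad f(s)\in\C.
\]
With $y$ the normal coordinate and $r(s)=|\nabla\kappa|$ on $\Gamma$, the associated edge state is
\[
\WW_\e F=\Big(\frac{r(s)}{\pi\e}\Big)^{1/4}e^{-r(s)y^2/(2\e)}F(s).
\]
We use this formula when $|y|\le\e^{1/4}$ and the point $s$ is at distance at least $\e^{1/5}$ from the crossings, and we set $\WW_\e F=0$ elsewhere. The operators $\WW_\e$ are uniformly bounded for small $\e$, and $\|\WW_\e F\|_{L^2}\to\|F\|_{L^2}$.

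At a crossing, number the directions of the four half-edges $\vp_1<\dots<\vp_4$, the first being incoming. Then $\alpha=\vp_2-\vp_1$ is the opening of the sectors where $\kappa>0$. Write the limit of $F$ along the $j$-th half-edge as $2^{-1/2}a_j[\zeta_j,\overline{\zeta_j}]^\top$. Given a function $\Theta$, let $\UU_t$ be the unitary group on $L^2(\Gamma)$ that translates $f$ at unit speed along the edges, and imposes \eqref{eq:rule} with $\theta=\Theta(\alpha)$ at each crossing.

\begin{theo}\label{thm:3}
There is an increasing homeomorphism $\Theta:(0,\pi)\to(0,\pi/2)$, independent of $\kappa$, with $\Theta(\pi-\alpha)=\pi/2-\Theta(\alpha)$ and the following property. For all $\kappa$ as above, $F\in L^2(\Gamma)$ and $T>0$,
\[
\lim_{\e\to0}\ \sup_{|t|\le T}\big\|e^{-itH/\e}\WW_\e F-\WW_\e\UU_tF\big\|_{L^2}=0.
\]
\end{theo}

Thus an edge state that reaches a crossing is deflected by the angle $\alpha$ with probability $\sin^2\Theta(\alpha)$, and the sharper of the two turns is the more likely. The cross $x_1x_2=0$ and the figure eight $|z^2-1|=1$ considered in \cite{BB} have $\alpha=\pi/2$, so the wave splits in equal halves at each passage.

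Theorem \ref{thm:3} concerns profiles $F$ that do not depend on $\e$, that is energies of order $\e$. It does not cover the Gaussian wavepackets of \cite{BB}, whose energies are of order $\e^{1/2}$. We have no rate of convergence and no closed formula for $\Theta$.

\subsection{Physical motivations}
Intersections of edge channels serve as beam splitters \cite{Li}. They are also the nodes of the network models for topological transitions \cite{CC,CF}, in which the matrix at a node is a free parameter. Theorem \ref{thm:3} derives such a network from the Dirac equation and identifies the parameter. Theorem \ref{thm:1} lists all the devices that can be built at zero energy by shaping the mass alone.

Qiao et al.\ \cite{Q} found numerically, in a lattice model, that the partition of the current is governed by the angle of the intersection. Anglin and Schulz \cite{AS} solved the case of a piecewise constant mass with a right angle.

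\subsection{Connection with earlier work}
The semiclassical theory of a smooth interface was developed further by Bal \cite{B} and Drouot \cite{D1}. Scattering along a single perturbed or bent interface is studied in \cite{CB,D2}. For junctions, Bal, Cazeaux, Massatt and Quinn \cite{BCMQ} compute quantized net conductivities. The closest result on crossings is due to Frantz and Vacelet \cite{FV}. They follow a wavepacket as it approaches the singular point, with estimates that lose uniformity before it gets there.

Theorem \ref{thm:1} has discrete predecessors. Total positivity describes the responses of planar resistor networks \cite{CIM} and the boundary correlations of planar Ising ferromagnets \cite{L,GP}. In the language of Galashin and Pylyavskyy \cite{GP}, the spaces $V$ fill the totally positive part of the orthogonal Grassmannian. By their theorem, every junction has the boundary data of a finite planar Ising model. The space in Corollary \ref{cor:1} is the cyclically symmetric point studied by Karp \cite{K}.

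Our proofs involve no discretization, and they borrow two tools. The first is the similarity principle for generalized analytic functions \cite{V}. The second is the primitive of the square of a solution, introduced by Smirnov \cite{S}. Park \cite{P} used its elliptic equation and maximum principle for constant mass. The identity behind Theorem \ref{thm:2} computes an area of the kind that appears in Chelkak's s-embeddings \cite{C}.

\subsection{Organization of the paper}
\begin{itemize}
\item In \S\ref{sec:2} we construct the scattering matrix.
\item In \S\ref{sec:3} we count zeros, and prove Theorem \ref{thm:1}(i) and Corollary \ref{cor:1}.
\item In \S\ref{sec:4} we vary the mass and prove Theorem \ref{thm:2}.
\item In \S\ref{sec:5} we let $\e\to0$ and prove Theorem \ref{thm:3}.
\item In \S\ref{sec:6} we assemble crossings to prove Theorem \ref{thm:1}(ii).
\end{itemize}

\subsection*{Notations}
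\begin{itemize}
\item $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, $D=-i\p$, and $\bar\p=(\p_{x_1}+i\p_{x_2})/2$.
\item $v^\perp$ is $v$ rotated by $+\pi/2$. Gradients are viewed as complex numbers.
\item $\osc h=\sup h-\inf h$, and $f\asymp g$ means $C^{-1}g\le f\le Cg$.
\item We extend the indices by $\vp_{j+2N}=\vp_j+2\pi$ and $a_{j+2N}=(-1)^{N-1}a_j$. This leaves $a_j\zeta_j$ unchanged.
\item Dividing $H$ by $\e$ replaces $\kappa$ with $\kappa/\e$. We therefore take $\e=1$ in \S\S\ref{sec:2}--\ref{sec:4}.
\end{itemize}

\section{Edge states and scattering for junctions}\label{sec:2}

\subsection{Asymptotics along the ends}
Choose disjoint narrow cones $\mathcal C_j$ around the ends, and a smooth Lipschitz weight $\varrho\asymp1+|x|$ equal to $s_j$ far out in $\mathcal C_j$. Let $\chi_j$ be a smooth cutoff supported in the part of $\mathcal C_j$ where $\kappa=k_j$ and $\varrho=s_j$. For large $|x|$, we take it homogeneous of degree $0$ and equal to $1$ on a smaller cone. Set $X_\delta=e^{-\delta\varrho}W^{1,2}$ and $Y_\delta=e^{-\delta\varrho}L^2$.

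\begin{lemm}\label{lem:fred}
For small $\delta>0$, the operators $H:X_{\pm\delta}\to Y_{\pm\delta}$ are Fredholm. If $\psi\in X_{-\delta}$ and $H\psi\in Y_\delta$, there is a unique $a\in\C^{2N}$ with $\psi-\sum_ja_j\chi_j\Psi_j\in X_\delta$.
\end{lemm}

\begin{proof}
\textbf{1.} In the rotated frame, the operator with mass $k_j$ is $H_j=\sigma_1D_s+d_j$, where $d_j=\sigma_2D_y+k_j\sigma_3$. The kernel of $d_j$ is spanned by $\Psi_j$, and $0$ is isolated in its spectrum. Since
\begin{equation}\label{eq:square}
\big(\sigma_1(\xi+i\delta)+d_j\big)^2=(\xi+i\delta)^2+d_j^2,
\end{equation}
the operator $e^{\delta s}H_je^{-\delta s}$ is invertible for small $\delta\ne0$. On the functions orthogonal to $\Psi_j$ for every $s$, it is invertible for all small $\delta$, including $0$.

\textbf{2.} Let $H_\delta=e^{\delta\varrho}He^{-\delta\varrho}$. Far out in $\mathcal C_j$ it agrees with $e^{\delta s}H_je^{-\delta s}$. Far out between the ends it differs by $O(\delta)$ from an operator with constant mass $\pm M$, which is invertible. A conical partition of unity gives
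\[
\|\psi\|_{W^{1,2}}\le C\|H_\delta\psi\|_{L^2}+C\|(1+|x|)^{-1}\psi\|_{L^2}.
\]
The same holds for the adjoint $H_{-\delta}$, so both are Fredholm.

\textbf{3.} Let $\psi$ be as in the statement. Cut it off to a sector where $\kappa=\pm M$; the commutator terms are supported in a compact set and in two half-strips. The fundamental solution for constant mass decays like $e^{-M|x|}$. Hence, if $\delta$ is small, $\psi$ has the decay of $X_\delta$ in fixed cones away from the ends. In particular $H_j(\chi_j\psi)\in Y_\delta$.

By Step 1 and a shift of the Fourier contour in $s$, the part of $\chi_j\psi$ orthogonal to $\Psi_j$ lies in $e^{-\delta s}W^{1,2}$. The coefficient of $\Psi_j$ has its derivative in $e^{-\delta s}L^2$, so it converges to a constant $a_j$ at that rate.
\end{proof}

If $H\psi$ has compact support, local elliptic estimates show that the remainder is $O(e^{-c|x|})$ pointwise at infinity.

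\subsection{Real solutions and their primitives}
The antilinear involution $\psi\mapsto\sigma_1\bar\psi$ anticommutes with $H$ and fixes each $\Psi_j$. So the solutions of $H\psi=0$ are spanned by \emph{real} ones, $\psi=2^{-1/2}[u,\bar u]^\top$, for which the equation reads
\begin{equation}\label{eq:u}
\bar\p u=\tfrac i2\kappa\bar u.
\end{equation}
Solutions belong to $W^{1,q}_{\rm loc}$ for all $q<\infty$. Multiplication by $i$ changes $\kappa$ to $-\kappa$. A bounded solution has real amplitudes, and $u\sim a_j\zeta_jp_j(y_j)$ along the $j$-th end. The similarity principle \cite[Chapter III]{V} gives:
\begin{quote}
(Z) On a connected open set, a solution $u\not\equiv0$ of \eqref{eq:u} has isolated zeros, and each has a positive winding number.
\end{quote}

If $u$ and $u'$ solve \eqref{eq:u} with masses $\kappa$ and $\kappa'$, then
\begin{equation}\label{eq:closed}
d\,\im(uu'\,dz)=(\kappa'-\kappa)\im(\bar uu')\,dx_1\wedge dx_2.
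\end{equation}
When $\kappa'=\kappa$, this form has a primitive $h_{uu'}$, with gradient $i\,\overline{uu'}$. We call $h=h_{uu}$ the \emph{primitive} of $u$. It satisfies
\begin{equation}\label{eq:h}
|\nabla h|=|u|^2,\qquad\Delta h=2\kappa|\nabla h|.
\end{equation}
This is a linear equation for $h$ with a locally bounded drift. So $h$ obeys the maximum and minimum principles, and the interior estimates \cite[Chapter 9]{GT}. In particular, if $|\kappa|\le1/r$ on $B=B(x,r)$, then
\begin{equation}\label{eq:grad}
|u(x)|^2\le Cr^{-1}\osc_Bh,\qquad|u(x)|^2\le Cr^{-2}\int_B|u|^2.
\end{equation}

Let $u,u'$ be bounded and follow a large circle counterclockwise. The integral of $\im(uu'\,dz)$ is negligible between the ends. Across the $j$-th end it equals
\begin{equation}\label{eq:jump}
(-1)^ja_ja_j'\int p_j^2\,dy+o(1).
\end{equation}
Taking $u'=u$ and using the maximum principle, we get
\begin{equation}\label{eq:osc}
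\sum_j(-1)^ja_j^2=0,\qquad\osc_{\R^2}h\le\sum_{j\text{ odd}}a_j^2.
\end{equation}
The second bound is independent of $\kappa$. It is the a priori estimate for the whole paper.

\subsection{The scattering matrix}

\begin{prop}\label{prop:S}
Let $\kappa$ be a junction.
\begin{enumerate}
\item[(a)] Bounded solutions of \eqref{eq:u} are determined by their amplitudes. The space $V$ is the graph of an orthogonal $N\times N$ matrix $S$.
\item[(b)] For each disc $B$ and each $a\in\R^{2N}$, there is a solution of \eqref{eq:u} outside $\overline B$, bounded at infinity, with amplitudes $a$.
\item[(c)] For $E$ near $0$ and given odd amplitudes, there is a unique solution of $(H-E)\psi=0$ in $\sum_ja_j\chi_je^{i(-1)^jEs_j}\Psi_j+X_\delta$. It depends analytically on $E$, and on bounded perturbations of $\kappa$ with a fixed compact support.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:osc}, a solution with $a=0$ vanishes. Let $\mathcal K$ be the kernel of $H$ in $X_{-\delta}$. By Lemma \ref{lem:fred}, $H(X_\delta)$ is the annihilator of $\mathcal K$ in $Y_\delta$. Green's formula then shows that $H\psi=f\in Y_\delta$ has a solution with amplitudes $a$ if and only if
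\begin{equation}\label{eq:solv}
\langle\psi',f\rangle_{L^2}=-i\sum_j(-1)^j\,\overline{a_j'}\,a_j\qquad\text{for all }\psi'\in\mathcal K.
\end{equation}
For $f=0$, this says that $V$ is its own orthogonal for the form $\sum(-1)^ja_ja_j'$. This proves (a). By (Z), restriction to $B$ is injective on $\mathcal K$. So for any $a$ we can satisfy \eqref{eq:solv} with $f$ supported in $B$. Taking the real part proves (b).

Finally, by (a) and \eqref{eq:solv}, each $f\in Y_\delta$ has exactly one preimage with vanishing odd amplitudes. So the map
\[
\big(\psi_0,(a_j)_{j\text{ even}}\big)\mapsto(H-E)\Big(\psi_0+\sum_{j\text{ even}}a_j\chi_je^{iEs_j}\Psi_j\Big)
\]
is invertible from $X_\delta\times\C^N$ to $Y_\delta$ at $E=0$. It is analytic in $E$ and $\kappa$, which gives (c).
\end{proof}

Part (c) defines an analytic matrix $S(E)$ with $S(0)=S$. Integrate these solutions against $e^{-iEt}g(E)$, with $g$ smooth and supported near $0$. The part in $X_\delta$ tends to $0$ in $L^2$ as $t\to\pm\infty$, by the Riemann--Lebesgue lemma. What remains is an incoming edge state for $t\to-\infty$, and its image under $S(E)$ for $t\to+\infty$.

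\section{Total positivity}\label{sec:3}

For $a\in\R^{2N}$ with no zero entry, let $\nu(a)$ be the number of $j\in\{1,\dots,2N\}$ such that $a_ja_{j+1}<0$. We bound $\nu(a)$ with the argument principle.

\subsection{The winding number at infinity}
Between two ends, $u$ is exponentially small and its phase is unknown. We take control of the phase by adding a small explicit solution in each sector.

\begin{lemm}\label{lem:wind}
Let $u$ be a bounded solution of \eqref{eq:u} near $\{|z|\ge R_0\}$. Assume that $u$ has no zero on the circle $|z|=R_0$, and let $n$ be its winding number there. If no amplitude of $u$ vanishes, then $2n+\nu(a)\le N-1$.
\end{lemm}

\begin{proof}
\textbf{1.} By (Z), increasing $R_0$ can only increase $n$. So we may assume that for some $Y,c>0$, the following holds in $\{|z|\ge R_0\}$:
\begin{itemize}
\item the half-strips $\{|y_j|\le Y+1,\ s_j>0\}$ are disjoint;
\item $|u|\ge c$ on these half-strips and near the circle $|z|=R_0$;
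\item $\kappa=\pm M$ outside the half-strips $\{|y_j|\le Y,\ s_j>0\}$.
\end{itemize}
Let $\Sigma_j$ be the region between the $j$-th and $(j+1)$-th narrow half-strips. Let $0\le\beta_j\le1$ be a cutoff supported in $\Sigma_j$, equal to $1$ except in the wider half-strips and near $|z|=R_0$. In polar coordinates $z=re^{i\vp}$, the function
\[
v_j=\omega_j\,r^{-1/2}e^{-i\vp/2}e^{Mr},\qquad\omega_j^2=(-1)^{j-1}i,
\]
solves \eqref{eq:u} in $\Sigma_j$, because $\bar\p r=e^{i\vp}/2$. Of the two possible values of $\omega_j$, we pick the one at angle $\pi/4$ from $a_ji^j$.

\textbf{2.} For large $R$, set $\eta=e^{-\sqrt R}$ and
\[
\tilde u=u+\eta R^{1/2}e^{-MR}\sum_j\beta_jv_j,\qquad R_0\le|z|\le R.
\]
The correction is $O(\eta)$. So $\tilde u$ can vanish only where some $\beta_j$ is locally equal to $1$, and there it solves \eqref{eq:u}. By (Z), if $\tilde u$ has no zero on $|z|=R$, its winding number there is at least $n$.

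\textbf{3.} Consider the arc $|z|=R$, $\vp_j\le\vp\le\vp_{j+1}$. Let $P=p_j(y_j)$ where $\vp-\vp_j\le R^{-1/4}$, and $P=0$ elsewhere. Define $P'$ in the same way from $p_{j+1}$, near the other endpoint. The remainder in the asymptotics of $u$ and the neglected tails of $p_j,p_{j+1}$ are $o(\eta)$. Hence
\[
e^{i\vp/2}\tilde u=P\,a_ji^j+\eta\beta_j\,\omega_j+P'\,a_{j+1}i^{j+1}+o(P+\eta\beta_j+P').
\]
On the first half of the arc, the main term lies in the convex cone spanned by $a_ji^j$ and $\omega_j$. On the second half, it lies in the cone spanned by $\omega_j$ and $a_{j+1}i^{j+1}$. These cones have opening $\pi/4$ or $3\pi/4$, so $\tilde u$ does not vanish. Moreover the argument of $e^{i\vp/2}\tilde u$ increases along the arc by $\pi/2+o(1)$ if $a_ja_{j+1}>0$, and by $-\pi/2+o(1)$ otherwise.

Summing over $j$, this argument increases by $\pi(N-\nu(a))$. The factor $e^{i\vp/2}$ accounts for $\pi$. So $\tilde u$ has winding number $(N-1-\nu(a))/2$, and Step 2 concludes.
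\end{proof}

\begin{prop}\label{prop:count}
Let $u\not\equiv0$ be a bounded solution of \eqref{eq:u} on $\R^2$. Let $\tilde a$ be obtained from its amplitudes by replacing the zero entries with arbitrary nonzero numbers. Then
\[
2\cdot\#\{u=0\}+\nu(\tilde a)\le N-1.
\]
\end{prop}

\begin{proof}
Choose a circle $|z|=R_0$ on which $u\ne0$. By (Z), the winding number $n$ is at least the number of zeros inside. Proposition \ref{prop:S}(b) gives a solution $u'$ outside $B(0,R_0/2)$ with amplitudes $\tilde a-a$. For small $\tau>0$, the function $u+\tau u'$ has winding number $n$, and its amplitudes have the signs of $\tilde a$. Apply Lemma \ref{lem:wind} and let $R_0\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}(i)}
We follow a classical argument of Gantmacher and Krein \cite{GK}. Write a basis of $V$ as the columns of a $2N\times N$ matrix, and consider its $N\times N$ minors.

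If one of them vanished, a nonzero $a\in V$ would have $N$ zero entries. We could fill them so that $\nu(\tilde a)\ge N$, against Proposition \ref{prop:count}. So no minor vanishes.

Next fix $N+1$ rows. The projection of $V$ on these coordinates is a hyperplane. Its normal vector consists of the $N+1$ corresponding minors, with alternating signs. If these minors did not share the same sign, the hyperplane would contain a vector with strictly alternating signs. This again gives $\nu(\tilde a)\ge N$. Exchanging one row at a time, we conclude that all minors have the same sign.

In particular $c$ is a system of coordinates on $V$, so $V=\{b=Ac\}$ for some matrix $A$. In these coordinates, the first $N$ rows of the basis matrix form $A$, and the others are given by $a_{N+k}=(-1)^{k-1}c_{N+1-k}$. Expand a maximal minor along the latter rows, starting from the last one. Each step contributes the sign $+1$. So the maximal minors are $1$ and the minors of $A$, and $A$ is totally positive. The first identity in \eqref{eq:osc} reads $b^\top Jb=c^\top Jc$, hence $A\in\AAA_N$. \qed

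\medskip

The elements of $\AAA_2$ are the matrices
\begin{equation}\label{eq:g}
g(t)=\matrice{\cosh t&\sinh t\\ \sinh t&\cosh t},\qquad t>0.
\end{equation}
The relation $b=g(t)c$ is \eqref{eq:rule} with $\cos\theta=\tanh t$. Shifting the labels of the four ends by one changes $\theta$ to $\pi/2-\theta$, and shifting them by two preserves $\theta$.

\subsection{Proof of Corollary \ref{cor:1}}
The map $u\mapsto-ie^{i\pi/(2N)}u(e^{i\pi/N}\,\cdot)$ preserves the bounded solutions, and acts on amplitudes as the shift $a_j\mapsto a_{j+1}$. This shift has simple eigenvalues. Its eigenvectors are $(e^{i\pi\omega j/N})_j$, with $\omega\in\mathbb Z+(N-1)/2$ and $-N<\omega\le N$. So $V\otimes\C$ is spanned by $N$ of them.

For generic $\gamma$, the vector $(\cos(\pi\omega j/N+\gamma))_j$ has $\nu=2|\omega|$. Proposition \ref{prop:count} therefore selects the $N$ frequencies $|\omega|\le(N-1)/2$. Trigonometric interpolation from the odd indices gives
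\[
S_{kj}=\frac{\sin(\pi(k-j)/2)}{N\sin(\pi(k-j)/(2N))}.\qed
\]

\section{The effect of the mass}\label{sec:4}

Let $N=2$. Denote by $u_1$ and $u_3$ the bounded solutions with amplitudes $(1,\cos\theta,0,-\sin\theta)$ and $(0,\sin\theta,1,\cos\theta)$, and set $w=\im(\bar u_1u_3)$.

\begin{lemm}\label{lem:w}
We have $w>0$ everywhere, and
\[
\int_{\R^2}w|u_1|^2=\int_{\R^2}w|u_3|^2=\frac{\sin2\theta}{4}.
\]
\end{lemm}

\begin{proof}
By Proposition \ref{prop:count}, no nontrivial real combination of $u_1$ and $u_3$ has a zero. So $w$ does not vanish.

Let $h=h_{u_1u_1}$ and $h'=h_{u_1u_3}$. The formula for their gradients gives $dh\wedge dh'=-w|u_1|^2dx_1\wedge dx_2$. We compute $\oint h\,dh'$ on a large circle with \eqref{eq:jump}. Normalize $h$ to be $0$ before the first end. It changes by $-1,\cos^2\theta,0,\sin^2\theta$ across the four ends, while $h'$ changes by $0,\sin\theta\cos\theta,0,-\sin\theta\cos\theta$. Across a given end, both vary in proportion to $\int p_j^2$. Hence
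\[
\oint h\,dh'\longrightarrow\sin\theta\cos\theta\Big(-1+\frac{\cos^2\theta}2\Big)+\sin\theta\cos\theta\,\frac{\sin^2\theta}2=-\frac{\sin2\theta}4.
\]
Stokes' formula gives the first identity, and with it the sign of $w$. The second identity follows by shifting the labels by two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $\kappa_\tau=\kappa+\tau(\kappa'-\kappa)$, and $\theta_\tau=\theta(\kappa_\tau)$. Apply \eqref{eq:closed} and \eqref{eq:jump} to the solution $u_1$ for $\kappa_\tau$ and the solution $u_3$ for $\kappa_{\tau'}$. The boundary term is $\sin(\theta_{\tau'}-\theta_\tau)$. By Proposition \ref{prop:S}(c), we can let $\tau'\to\tau$ and obtain
\begin{equation}\label{eq:dtheta}
\frac{d\theta_\tau}{d\tau}=\int_{\R^2}(\kappa'-\kappa)\,w_\tau.
\end{equation}
Monotonicity follows from $w_\tau>0$. Since $2w\le|u_1|^2+|u_3|^2$, Lemma \ref{lem:w} also gives $\|w_\tau\|_{L^2}^2\le1/4$. The Cauchy--Schwarz inequality completes the proof.
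\end{proof}

\section{Dynamics of edge states along crossing interfaces}\label{sec:5}

We call a junction \emph{regular} if it is smooth, satisfies the assumptions of \S\ref{sec:1.2}, and each profile $k_j$ has a single zero. Up to a rotation and a positive factor, the quadratic part of $\kappa$ at a crossing is
\[
Q_\alpha(x)=x_1^2\sin^2(\alpha/2)-x_2^2\cos^2(\alpha/2).
\]
The proof of Theorem \ref{thm:3} has three steps.
\begin{enumerate}
\item The bound \eqref{eq:osc} forces zero-energy solutions to concentrate on $\Gamma$, with a constant amplitude on each edge (\S\ref{sec:5.1}).
\item At a crossing, the amplitudes obey a relation determined by $Q_\alpha$ (\S\ref{sec:5.2}--\ref{sec:5.3}).
\item Cutoffs of these solutions give the convergence of the generators (\S\ref{sec:5.4}).
\end{enumerate}

\subsection{Concentration along the edges}\label{sec:5.1}
We study solutions $u$ of \eqref{eq:u} on $\R^2$ with mass $\kappa/\e$ and $\osc h\le1$, in two settings:
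\begin{enumerate}
\item[(A)] $\kappa$ is a regular junction, $\e$ is small, and $x$ lies in a large fixed disc;
\item[(B)] $\kappa=Q_\alpha$, $\e=1$, and $x\in\R^2$.
\end{enumerate}
Let $d$ be the distance to $\Gamma$, and $\rho$ the distance to the crossings ($\rho=1$ if there is none). In both settings $|\kappa|\asymp\rho d$. The local width of the edge state is
\[
\ell=\big(\e/(\rho+\e^{1/3})\big)^{1/2}.
\]
A \emph{face} is a connected component of $\R^2\setminus\Gamma$.

\begin{lemm}\label{lem:decay}
We have $|u|^2\le C\ell^{-1}e^{-cd^2/\ell^2}$. On each face, $h$ differs from a constant by at most $Ce^{-cd^2/\ell^2}$.
\end{lemm}

\begin{proof}
\textbf{1.} Assume that $|\kappa|/\e\asymp K$ and $|\kappa|/\e\ge K$ on $B(x,r)$, with $Kr\ge1$. Test \eqref{eq:h} against $\phi=(e^{K(r/2-|\cdot-x|)}-1)_+$. Since $\kappa$ has a constant sign on the ball,
\[
2K\int\phi|u|^2\le\int|\nabla\phi||u|^2=K\int_{B(x,r/2)}(\phi+1)|u|^2.
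\]
The first bound in \eqref{eq:grad} yields $\int\phi|u|^2\le CKr^2$. The second one then gives
\begin{equation}\label{eq:agmon}
|u(x)|^2\le CKe^{-Kr/8}.
\end{equation}

\textbf{2.} If $d\le C\ell$, then $|\kappa|/\e\le C'/\ell$ on $B(x,\ell)$, and we use \eqref{eq:grad}. Otherwise we apply \eqref{eq:agmon} with $r=d/2$ and $K\asymp d/\ell^2$. This proves the first claim.

\textbf{3.} We integrate $|\nabla h|=|u|^2$ along a path that moves away from $\Gamma$. Far from the crossings, we follow the normal to the nearest edge. Near a crossing, we follow it up to the bisector of the sector, and then move outwards along the bisector. On such a path, the length measured in units of $\ell$ is controlled by the growth of $d/\ell$. So the integral is at most $Ce^{-cd^2/\ell^2}$, with $d/\ell$ taken at the starting point. In setting (B) the path goes to infinity along the bisector. In setting (A) it reaches a connected part of the face where $d$ is bounded below, on which $h$ varies by $O(e^{-c/\e})$.
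\end{proof}

At a point $x$ of an edge, set $\lambda=(\e/|\nabla\kappa(x)|)^{1/2}$ and define the local amplitude
\[
a(x)=\pi^{1/4}\lambda^{1/2}\operatorname{Re}\big(e^{i\vartheta/2}u(x)\big).
\]
Let $h_\pm$ be the constants of Lemma \ref{lem:decay} for the faces on the sides $\pm\kappa>0$ of the edge.

\begin{lemm}\label{lem:edge}
As $R\to\infty$, the following holds uniformly in $u$, $\e$, and $x\in\Gamma$ with $\rho(x)\ge R\e^{1/3}$:
\[
\lambda^{1/2}u(x+\lambda X)=a(x)\,\pi^{-1/4}e^{-Y^2/2}e^{-i\vartheta/2}+o(1),\qquad a(x)^2=h_--h_++o(1).
\]
Here $X$ ranges in a compact set and $Y$ is its normal component. Moreover $a$ varies by $o(1)$ along each arc of $\Gamma$ on which $\rho\ge R\e^{1/3}$.
\end{lemm}

\begin{proof}
Consider a sequence with $\rho/\e^{1/3}\to\infty$. The rescaled mass is $Y+O((\e/\rho^3)^{1/2})$ on compact sets. By Lemma \ref{lem:decay} and elliptic estimates, a subsequence of the rescaled solutions converges locally uniformly. The limit solves \eqref{eq:u} with mass $Y$ and is $O(e^{-cY^2})$.

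For this mass, the transverse operator has a Gaussian kernel and a spectral gap. Take the Fourier transform along the interface and use \eqref{eq:square} with $\delta=0$. The part of the limit orthogonal to the Gaussian vanishes, and the coefficient of the Gaussian is constant. This proves the first formula.

The primitive of the limit drops by $a^2$ from $Y=-\infty$ to $Y=+\infty$. Together with Lemma \ref{lem:decay}, this gives the second formula. Finally $a$ is continuous along an arc and $a^2$ is nearly constant, so $a$ is nearly constant.
\end{proof}

\subsection{The relation at a crossing}\label{sec:5.2}
Consider the solutions of \eqref{eq:u} on $\R^2$ with mass $Q_\alpha$ and bounded primitive. They form a vector space. Indeed, the pointwise bound of Lemma \ref{lem:decay} passes to sums, up to a constant. It bounds the oscillation of the primitive on circles, hence on $\R^2$ by the maximum principle.

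By Lemma \ref{lem:edge}, the local amplitudes of such a solution have limits along the four rays. Written in the frames $\zeta_j$, these limits form a vector $a\in\R^4$, and \eqref{eq:osc} holds with the same proof. So $a$ determines the solution. The possible vectors $a$ form a subspace $V_\alpha$ on which $\sum(-1)^ja_j^2$ vanishes. In particular $\dim V_\alpha\le2$.

\begin{prop}\label{prop:limit}
For each $\alpha$ there is $\Theta(\alpha)\in[0,\pi/2]$ such that $V_\alpha=V(\Theta(\alpha))$. Moreover, let $\kappa$ be a regular junction, and let $u_\e$ be bounded solutions for the mass $\kappa/\e$, with amplitudes bounded as $\e\to0$. Then along a subsequence:
\begin{enumerate}
\item[(a)] $2^{-1/2}[u_\e,\bar u_\e]^\top-\WW_\e F\to0$ in $L^2_{\rm loc}$, where $F$ has a constant coefficient $f$ on each edge;
\item[(b)] at each crossing, the amplitudes of $F$ belong to $V_\alpha$;
\item[(c)] the amplitudes of $u_\e$ at infinity converge to those of $F$.
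\end{enumerate}
Statements (b) and (c) remain true if $\kappa$ depends on $\e$ and converges within a smooth compact family of regular junctions with the same ends and crossing points.
\end{prop}

\begin{proof}
\textbf{1.} By \eqref{eq:osc}, the primitives have bounded oscillation. By Lemma \ref{lem:edge}, the local amplitudes converge along a subsequence to a constant on each edge. This defines $F$. Away from the crossings, (a) follows from Lemmas \ref{lem:decay} and \ref{lem:edge} by dominated convergence. By Lemma \ref{lem:decay}, the squared $L^2$-norm of $u_\e$ within distance $\eta$ of a crossing is $O(\eta+\e^{1/3})$. This proves (a).

\textbf{2.} Rescale at a crossing by a suitable multiple of $\e^{1/3}$, and rotate. The mass converges to $Q_\alpha$, and a subsequence of $u_\e$ converges to a solution $U$ with bounded primitive. Local amplitudes are invariant under this scaling. By Lemma \ref{lem:edge}, the amplitudes of $U$ at distance $R$ from the origin differ from those of $F$ by $o(1)$ as $R\to\infty$. This proves (b).

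\textbf{3.} Let $\Phi_j=\zeta_jp_j(y_j)$ be the exact edge state of the $j$-th end. By \eqref{eq:closed} and \eqref{eq:jump}, the $j$-th amplitude of $u_\e$ equals
\[
(-1)^j\int d\chi_j\wedge\im(u_\e\Phi_j\,dz).
\]
The support of $d\chi_j$ meets a neighborhood of $\Gamma$ in a compact set. Elsewhere $\Phi_j$ is exponentially small, and $|u_\e|^2\le C/\e$ by \eqref{eq:grad}. Since $p_j$ approaches the normalized Gaussian in $L^2$, (c) follows from (a). All the estimates are uniform over the families in the statement.

\textbf{4.} Factor $Q_\alpha=l_1l_2$ into linear forms. Let $q$ be smooth, odd and nondecreasing, with $q(t)=t$ near $0$ and $q(t)=1$ for $t\ge1$. Then $\kappa^\alpha=q(l_1)q(l_2)$ is a regular junction with one crossing. Let $\theta$ be a limit point of $\theta(\kappa^\alpha/\e)$. By (b) and (c), $V(\theta)\subset V_\alpha$. Since $\dim V_\alpha\le2$, these spaces are equal.
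\end{proof}

\subsection{Properties of $\Theta$}\label{sec:5.3}

\begin{lemm}\label{lem:Theta}
$\Theta$ is an increasing homeomorphism from $(0,\pi)$ to $(0,\pi/2)$, and $\Theta(\pi-\alpha)=\pi/2-\Theta(\alpha)$.
\end{lemm}

\begin{proof}
\textbf{1.} A rotation by $\pi/2$ turns $-Q_\alpha$ into $Q_{\pi-\alpha}$, and shifts the labels of the rays by one. This gives the symmetry.

\textbf{2.} Let $\chi\ge0$ be a cutoff equal to $1$ near $0$, supported where $\kappa^\alpha=Q_\alpha$. For $\beta$ close to $\alpha$, the mass $\kappa^\alpha+\chi(Q_\beta-Q_\alpha)$ is a regular junction with a single crossing, of angle $\beta$. Note that $\p_\beta Q_\beta=|x|^2\sin(\beta)/2\ge0$. We apply \eqref{eq:dtheta} to this family divided by $\e$, and rescale by $\e^{1/3}$. Proposition \ref{prop:limit}, its proof, and Fatou's lemma give, for $\alpha'<\alpha''$ close to $\alpha$,
\[
\Theta(\alpha'')-\Theta(\alpha')\ge\int_{\alpha'}^{\alpha''}\!\!\int_{\R^2}\p_\beta Q_\beta\cdot\im(\overline{U_1}U_3)\,dx\,d\beta.
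\]
Here $U_1,U_3$ are the solutions for $Q_\beta$ with incoming amplitudes $(1,0)$ and $(0,1)$, and $\im(\overline{U_1}U_3)\ge0$. If this function vanished identically, $U_3/U_1$ would be real and holomorphic away from a discrete set, hence constant. So $\Theta$ is strictly increasing. In particular it takes values in $(0,\pi/2)$.

\textbf{3.} Let $\alpha_n\to\alpha\in[0,\pi)$, and let $h_n$ be the primitive of $U_1$ for $Q_{\alpha_n}$, with $h_n(0)=0$. A subsequence converges locally to the bounded primitive $h$ of a solution for $Q_\alpha$.

If $\alpha>0$, Lemma \ref{lem:decay} is uniform in $n$. So the limits of $h_n$ in the four faces converge to those of $h$. Their successive differences are $-1,\cos^2\Theta(\alpha_n),0,\sin^2\Theta(\alpha_n)$. Hence $\Theta(\alpha_n)\to\Theta(\alpha)$.

If $\alpha=0$, then $Q_0=-x_2^2\le0$. By \eqref{eq:h}, $h$ is a bounded superharmonic function on $\R^2$, so it is constant. The bound \eqref{eq:agmon} holds along the $x_2$-axis uniformly in $n$. Therefore the limits of $h_n$ in the two negative faces differ by $o(1)$. This difference is $\sin^2\Theta(\alpha_n)$, so $\Theta(0+)=0$. By Step 1, $\Theta(\pi-)=\pi/2$.
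\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}\label{sec:5.4}
We have $\UU_t=e^{-it\mathcal P}$, where $\mathcal P$ acts as $-i\p_s$ on the coefficient $f$, with the conditions \eqref{eq:rule} at the crossings. We use the Trotter--Kato theorem for varying spaces \cite[Chapter 1, Theorem 6.1]{EK}. It gives the conclusion if, for each $F$ in a core of $\mathcal P$, there are $\psi_\e\in W^{1,2}$ with
\begin{equation}\label{eq:TK}
\|\psi_\e-\WW_\e F\|_{L^2}\to0,\qquad\|\e^{-1}H\psi_\e-\WW_\e\mathcal PF\|_{L^2}\to0.
\end{equation}

\textbf{1.} The smooth compactly supported $F$ that satisfy the crossing conditions, and whose coefficient is constant on each half-edge near the crossings, form a core. Such an $F$ is a finite complex combination of functions $\chi F_0$ of the following kind. The function $\chi\in C_c^\infty(\R^2)$ is supported in a small ball centered on $\Gamma$, and is constant near the center if this is a crossing. Its normal derivative vanishes on $\Gamma$. In the ball, $F_0$ has a real constant coefficient on each edge and satisfies the crossing condition. It suffices to check \eqref{eq:TK} for $F=\chi F_0$.

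\textbf{2.} There is a regular junction $\tilde\kappa$, equal to $\kappa$ on the ball, whose zero set is one simple curve or two curves that cross once. At a crossing, take a rotated and translated multiple of $\kappa^\alpha$ with the same quadratic part as $\kappa$. Then add the cubic remainder of $\kappa$, times a cutoff of small support. At a regular point, start from a straight interface instead.

Extend $F_0$ to the zero set of $\tilde\kappa$. Let $\Psi_\e$ be the bounded real zero-energy solution for $\tilde\kappa/\e$ with the same incoming amplitudes as $F_0$. These amplitudes determine the limit in Proposition \ref{prop:limit}. Hence $\Psi_\e-\WW_\e F_0\to0$ in $L^2$ of the ball, without passing to a subsequence.

\textbf{3.} Set $\psi_\e=\chi\Psi_\e$. The first limit in \eqref{eq:TK} is clear. Since $H\Psi_\e=0$ on the support of $\chi$,
\[
\e^{-1}H\psi_\e=-i(\sigma_1\p_{x_1}\chi+\sigma_2\p_{x_2}\chi)\Psi_\e.
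\]
On $\Gamma$ we have $\nabla\chi=e^{i\vartheta}\p_s\chi$ and $(\sigma_1\cos\vartheta+\sigma_2\sin\vartheta)F_0=F_0$. So the right side equals $\WW_\e(-i\p_s\chi\cdot F_0)+o(1)$ in $L^2$. This is the second limit in \eqref{eq:TK}. Lemma \ref{lem:Theta} gives the stated properties of $\Theta$. \qed

\section{Junctions with a prescribed transfer matrix}\label{sec:6}

\subsection{Factorization}
Let $m=N(N-1)/2$, and fix a reduced word $(j_1,\dots,j_m)$ for the permutation that reverses $1,\dots,N$. For instance, $(1;2,1;3,2,1;\dots)$ is one. Let $g_j(t)$ be the $N\times N$ matrix that acts as \eqref{eq:g} on the coordinates $j,j+1$, and as the identity on the others.

\begin{lemm}\label{lem:fact}
The map $(t_1,\dots,t_m)\mapsto g_{j_1}(t_1)\cdots g_{j_m}(t_m)$ is a homeomorphism from $(0,\infty)^m$ to $\AAA_N$.
\end{lemm}

\begin{proof}
We use a theorem of Fomin and Zelevinsky \cite[Theorems 1.2 and 1.3]{FZ}. Let $E_{jk}$ be the elementary matrices. The products
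\[
\prod_{k=1}^m\big(1+s_kE_{j_k,j_k+1}\big)\big(1+s_k'E_{j_k+1,j_k}\big)\cdot\Lambda,
\]
with $s_k,s_k'>0$ and $\Lambda$ positive diagonal, are exactly the totally positive matrices. The parameters are unique, and depend continuously on the product.

Let $g_j(t,\mu)$ be $g_j(t)$ with the entry $(j,j+1)$ multiplied by $\mu>0$, and the entry $(j+1,j)$ divided by $\mu$. The $k$-th pair of factors is $g_{j_k}(t_k,\mu_k)$ times a positive diagonal matrix, where $\sinh^2t_k=s_ks_k'$ and $\mu_k=(s_k/s_k')^{1/2}\cosh t_k$. Moving the diagonal matrices to the right only rescales the $\mu_k$. So each totally positive matrix has a unique expression
\[
g_{j_1}(t_1,\mu_1)\cdots g_{j_m}(t_m,\mu_m)\,\Lambda,
\]
again with continuous parameters.

The group automorphism $A\mapsto J(A^\top)^{-1}J$ sends $g_j(t,\mu)$ to $g_j(t,1/\mu)$, and $\Lambda$ to $\Lambda^{-1}$. Its totally positive fixed points form $\AAA_N$. By uniqueness, they correspond to $\mu_1=\dots=\mu_m=1$ and $\Lambda=1$.
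\end{proof}

\subsection{Proof of Theorem \ref{thm:1}(ii)}
Let $A^*\in\AAA_N$ have parameters $t^*$. Multiplying the mass by a constant changes $\e$, so it suffices to realize $A^*$ for one value of $\e$.

\textbf{1.} By Lemma \ref{lem:Theta}, the relation $\tanh t=\cos\Theta(\beta)$ defines a homeomorphism between $t\in(0,\infty)$ and $\beta\in(0,\pi)$. Let $\beta_k^*$ correspond to $t_k^*$.

Draw $N$ smooth graphs over the $x_1$-axis, and number their positions on each vertical line from bottom to top. Going from right to left, the $k$-th crossing exchanges the positions $j_k$ and $j_k+1$. Near it the two graphs are straight, with slopes $\pm\tan(\beta_k^*/2)$. At both ends, the graphs fan out into rays with distinct directions. Give the lowest face a negative sign, and alternate the signs across the curves. A partition of unity produces a regular junction with this zero set and these signs, which is quadratic near each crossing.

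Now change the quadratic parts with cutoffs, as in Step 2 of the proof of Lemma \ref{lem:Theta}. We obtain regular junctions $\kappa_t$, for $t$ in a small closed ball $\mathcal B$ centered at $t^*$. The angle at the $k$-th crossing of $\kappa_t$ is the value $\beta_k$ that corresponds to $t_k$.

\textbf{2.} On an edge in position $j$ with slope angle $\gamma\in(-\pi/2,\pi/2)$, we measure amplitudes in the frame $i^je^{-i\gamma/2}$. This is the frame $\zeta_j$ on the right end in position $j$. The left end in position $j$ has label $2N+1-j$ and direction $\pi+\gamma$, so that
\[
\zeta_{2N+1-j}=(-1)^{N-j}i^je^{-i\gamma/2}.
\]
In these frames, the amplitudes are thus $b$ on the far right and $c$ on the far left.

The same computation applies to the four half-edges at one crossing. The relation $V_\alpha$ then says that the amplitudes on the right are $g_{j_k}(t_k)$ times those on the left. Indeed, the sector on the right has opening $\beta_k$. If it is positive, then $\alpha=\beta_k$, and \eqref{eq:g} gives $\tanh t_k=\cos\Theta(\beta_k)$. If it is negative, then $\alpha=\pi-\beta_k$ and the labels are shifted by one. This gives $\tanh t_k=\sin\Theta(\pi-\beta_k)$, which is the same relation.

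\textbf{3.} Let $A_\e(t)$ be the transfer matrix of $\kappa_t/\e$. Consider the $N$-dimensional spaces $\{b=A_\e(t_\e)c\}$, with $\e\to0$ and $t_\e\to t\in\mathcal B$. By Proposition \ref{prop:limit} and Step 2, each of their limits is contained in the space $\{b=g_{j_1}(t_1)\cdots g_{j_m}(t_m)c\}$, hence equal to it. Therefore
\[
A_\e(t)\longrightarrow g_{j_1}(t_1)\cdots g_{j_m}(t_m)\qquad\text{uniformly for }t\in\mathcal B.
\]
By Theorem \ref{thm:1}(i), $A_\e(t)\in\AAA_N$. Let $\tau_\e(t)\in(0,\infty)^m$ be its parameters in Lemma \ref{lem:fact}. The map $\tau_\e$ is continuous by Proposition \ref{prop:S}(c), and it converges uniformly on $\mathcal B$ to the identity. For small $\e$, the map $t\mapsto t^*+t-\tau_\e(t)$ sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point $t$, and then $A_\e(t)=A^*$. \qed

\end{document}
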